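\documentclass[11pt,fleqn]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\def\bb{\boldsymbol{b}}\def\bd{\boldsymbol{d}}\def\bff{\boldsymbol{f}}
\def\bh{\boldsymbol{h}}\def\bk{\boldsymbol{k}}\def\bm{\boldsymbol{m}}
\def\bn{\boldsymbol{n}}\def\bp{\boldsymbol{p}}\def\bq{\boldsymbol{q}}
\def\bone{\mathbf{1}}
\def\cI{\mathcal{I}}\def\cJ{\mathcal{J}}\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}
\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}
\def\ue{\underline{\eta}}\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator*{\Res}{Res}

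\title{Uniform exact asymptotics of the stationary probabilities in a two-dimensional Markov modulated reflecting random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Markov modulated reflecting random walk on $\Z_+^2\times S_0$, with $S_0$ finite, whose downward jumps are bounded and whose upward jumps have exponential moments. The skip-free case is the two-dimensional quasi-birth-and-death process, for which Ozawa (arXiv:2301.02434) found the decay function of the stationary probabilities along each fixed rational ray. We determine their asymptotics along every sequence of states tending to infinity. When both coordinates are large, one formula holds uniformly in the direction and to all orders. It covers irrational directions, the approach to the axes, and the transition from purely exponential decay to decay with a power term, which is governed by the normal distribution function. A second formula covers the lines parallel to the axes. Besides the moment condition, we assume only positive recurrence, a nonzero interior drift, and irreducibility of the walk and of its induced Markov additive processes. The formulas also hold for the occupation measure of the walk killed at the boundary.

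\smallskip
\textit{Keywords}: quasi-birth-and-death process, Markov modulated reflecting random walk, stationary distribution, occupation measure, uniform asymptotic expansion
\end{abstract}

\section{Introduction}

A Markov modulated reflecting random walk in the quarter plane is a Markov chain whose state consists of a level $x\in\Z_+^2$ and a phase in a finite set $S_0$, and whose transitions are homogeneous in the interior and on each axis. If the level moves by at most one in each coordinate, it is called a two-dimensional quasi-birth-and-death process (2d-QBD process). Such chains describe two-node queueing networks with Markovian arrivals and phase-type services.

Let $\nu_x$ be the row vector of the stationary probabilities at level $x$. For 2d-QBD processes, the decay rates of $\nu_x$ along the axes were found by Ozawa \cite{Ozawa13} and the exact asymptotics there by Ozawa and Kobayashi \cite{Ozawa18}; see also Miyazawa \cite{Miyazawa15}. For a fixed $c\in\N^2$, Ozawa \cite{Ozawa22,Ozawa23} proved that $\nu_{kc}$ behaves like $k^{-1/2}e^{-\xi_ck}$ if $c$ lies strictly between two critical directions, and like $e^{-\xi_ck}$ otherwise. These results were carried over to occupation measures of nonnegative matrices in \cite{Ozawa25}. They are obtained by transforming the process separately for each $c$, and give no uniformity in the direction.

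Without phases, the problem goes back to Malyshev \cite{Malyshev73}. Unbounded upward jumps were treated by Borovkov and Mogulskii \cite{BM01}, by Kobayashi and Miyazawa \cite{KM14} and, most completely, by Ignatiouk-Robert \cite{Ign23}, who considers both convergence to a direction and lines parallel to the axes. For killed walks without phases see \cite{Ign23b}, and for Markov additive processes without boundaries see \cite{Ballu24}. The regime in which a saddle point meets a pole was left open for the stationary reflected Brownian motion in \cite{FK16}, and was analysed for the transient one in \cite{FKP23}.

In this paper we describe $\nu_x$ for all large $x$. Theorem \ref{th:main} is an expansion that holds uniformly as $\min(x_1,x_2)\to\infty$, and Theorem \ref{th:strip} treats the case where one coordinate is fixed. They contain the main theorem of \cite{Ozawa23} and need fewer hypotheses: we drop the bound on upward jumps, aperiodicity, and irreducibility on quadrants (Assumptions 2.3 and 2.4 of \cite{Ozawa23}). To our knowledge, an expansion to all orders that is valid across the critical directions and up to the axes is new even when there is only one phase. We use the G-matrix function of \cite{Ozawa18}, superharmonic vectors in the spirit of \cite{Miyazawa15}, and van der Waerden's method \cite{vdW51} for a saddle point near a pole. Most of the work lies in continuing the generating functions along the boundary of their convergence domain and in showing that the leading coefficients do not vanish.

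Section \ref{sec:model} contains the model and the results. Section \ref{sec:pre} establishes the analytic properties of the G-matrix function, and Section \ref{sec:proof} proves the theorems. Section \ref{sec:conclusion} says what is not covered.

\section{Model description and main results}\label{sec:model}

\subsection{Model description}

For $\alpha\subset\{1,2\}$, let $\mathbb B^\alpha$ be the set of $x\in\Z_+^2$ whose positive coordinates are exactly those indexed by $\alpha$. Let $P$ be a substochastic matrix on $\Z_+^2\times S_0$ with blocks
\[
P_{x,x+y}=A^\alpha_y,\qquad x\in\mathbb B^\alpha,
\]
where $A^\alpha_y=O$ unless $y_i\ge-1$ for $i\in\alpha$ and $y_i\ge0$ for $i\notin\alpha$. We write $A,A^1,A^2,A^0$ for $A^{\{1,2\}},A^{\{1\}},A^{\{2\}},A^\emptyset$. The first axis is the line $x_2=0$. Objects with index $2$ are defined from those with index $1$ by exchanging the coordinates.

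The induced matrix $P^{\{1\}}$ on $\Z\times\Z_+\times S_0$ has the blocks $A^1_y$ on the first axis and $A_y$ elsewhere. The \emph{free process} on $\Z^2\times S_0$ has the blocks $A_y$ everywhere.

\begin{assumption}\label{as:irr}
$P$, $P^{\{1\}}$, $P^{\{2\}}$ and the free process are irreducible.
\end{assumption}

Put $A^\alpha(\theta)=\sum_yA^\alpha_ye^{\theta\cdot y}$. For real $\theta$, let $\chi(\theta)$ be the Perron--Frobenius eigenvalue of $A(\theta)$, with $\chi=\infty$ where the series diverges. Let $u(\theta)$ and $v(\theta)$ be positive left and right eigenvectors, analytic in $\theta$, with $uv=1$. Put $\Gamma=\{\chi<1\}$.

\begin{assumption}\label{as:moment}
The four series $A^\alpha(\theta)$ converge in a neighbourhood of $\{\chi\le1\}$.
\end{assumption}

If $A(0)$ is stochastic, then $a=\nabla\chi(0)$ is the drift of the free process, and $\Gamma\neq\emptyset$ exactly when $a\ne0$. Suppose that $\Gamma\ne\emptyset$. By Lemma \ref{le:free}, $\Gamma$ is bounded and $\partial\Gamma$ is an analytic curve of positive curvature. Let $(\theta_1^{min},\theta_1^{max})$ be the projection of $\Gamma$ on the first coordinate. For $s$ in its closure, let $\ue_2(s)\le\bar\eta_2(s)$ be the real roots of $\chi(s,\cdot)=1$.

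Put $A_n(s)=\sum_kA_{(k,n)}e^{sk}$, and define $A^1_n(s)$ likewise. Let $G_k$ be the matrix of the probabilities that the free process started at $(0,1)$ first meets the line $x_2=0$ at $(k,0)$. Define
\[
G(s)=\sum_{k\in\Z}G_ke^{sk},\qquad U(s)=\sum_{n\ge0}A^1_n(s)G(s)^n.
\]
Thus $U$ is the transform of the chain $P^{\{1\}}$ watched on the first axis, which is an irreducible Markov additive process on $\Z\times S_0$. The Perron--Frobenius eigenvalue $\rho_1(s)$ of $U(s)$ is convex on $[\theta_1^{min},\theta_1^{max}]$, and it is finite and continuous there by \eqref{eq:Gv} below. Put
\[
\cI_1=\{s\in(\theta_1^{min},\theta_1^{max}):\rho_1(s)<1\},\qquad\theta_1^*=\sup\cI_1 .
\]
In the skip-free case, $\cI_1\times\mathbb R$ is the domain $\Gamma^{\{1\}}$ of \cite{Ozawa23}.

\begin{assumption}\label{as:H}
$\Gamma\cap(\cI_1\times\cI_2)\neq\emptyset$.
\end{assumption}

The next proposition, proved in Appendix \ref{sec:app}, shows that this assumption is automatic in the two cases of main interest.

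\begin{proposition}\label{pr:H}
\begin{itemize}
\item[(1)] Under Assumptions \ref{as:irr} and \ref{as:moment}, if $P$ is positive recurrent and $a\neq0$, then Assumption \ref{as:H} holds.
\item[(2)] Let $P^+$ be the restriction to $\N^2\times S_0$ of a stochastic free process that has $a\ne0$ and satisfies Assumption \ref{as:moment}. If $P^+$ is irreducible, then its translate by $(-1,-1)$ satisfies all three assumptions, and $\rho_i<1$ on $[\theta_i^{min},\theta_i^{max}]$.
\end{itemize}
\end{proposition}

If $P$ is recurrent, $\nu=(\nu_x)$ denotes its invariant measure and $\sigma=0$. If $P$ is transient, $\sigma$ is a unit mass at some state and $\nu=\sigma\sum_kP^k$. In both cases $\nu$ is positive and $\nu=\nu P+\sigma$.

\begin{remark}
Suppose that the jumps are bounded below by $-L$ and that the transitions are homogeneous in $x_i$ for $x_i\ge L$. Write $x=L\hat x+r$ and move the remainder $r$ into the phase. The resulting chain has the form above, so bounded downward jumps are covered.
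\end{remark}

\subsection{Main results}

Put $\bn(t)=(\cos t,\sin t)$. Let $\theta(t)$ be the point of $\partial\Gamma$ with outward normal $\bn(t)$, so that $\theta'(t)=R(t)(-\sin t,\cos t)$ with $R(t)>0$. We write $u(t),v(t)$ for $u(\theta(t)),v(\theta(t))$. Define $t_1\in[0,\pi)$ and $t_2\in(-\pi/2,\pi/2]$ by
\[
Q_1=(\theta_1^*,\bar\eta_2(\theta_1^*))=\theta(t_1),\qquad Q_2=(\bar\eta_1(\theta_2^*),\theta_2^*)=\theta(t_2).
\]
We use the classification of \cite{Ozawa22}:
\[
\begin{array}{l|cc}
&\bar\eta_2(\theta_1^*)\le\theta_2^*&\bar\eta_2(\theta_1^*)>\theta_2^*\\ \hline
\theta_1^*\ge\bar\eta_1(\theta_2^*)&\text{Type 1}&\text{Type 3}\\
\theta_1^*<\bar\eta_1(\theta_2^*)&\text{Type 4}&\text{Type 2}
\end{array}
\]
Type 1 is equivalent to $0\le t_1\le t_2\le\pi/2$ (Lemma \ref{le:geom}). Put
\[
\cO=\{\theta\in\Gamma:\theta_1<\theta_1^*,\ \theta_2<\theta_2^*\},\qquad\tau_i=\sup_{\theta\in\cO}\theta_i,\qquad
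m_1=1_{\{\rho_1(\tau_1)=1\}}+1_{\{\ue_2(\tau_1)=\tau_2\}}.
\]
If $\tau_1<\theta_1^{max}$, put $\kappa_1=m_1-1$. If $\tau_1=\theta_1^{max}$, put $\kappa_1=-\frac32,-\frac12,0$ for $m_1=0,1,2$, respectively.

The series $\varphi_1(s)=\sum_{k\ge1}\nu_{(k,0)}e^{sk}$ converges for $\re s<\tau_1$ (Lemma \ref{le:conv}). Define
\[
g_i(\theta)=\varphi_i(\theta_i)(A^i(\theta)-I)\quad(i=1,2),\qquad g_0(\theta)=\nu_0(A^0(\theta)-I)+\sum_y\sigma_ye^{\theta\cdot y},
\]
and put $\gamma_i(t)=g_i(\theta(t))v(t)$ and $\gamma=\gamma_0+\gamma_1+\gamma_2$. For $x=|x|\bn(\omega)$ with $\omega\in[0,\pi/2]$, put
\begin{align*}
&x_\wedge=\min(x_1,x_2),\qquad E=e^{-\theta(\omega)\cdot x},\qquad E_i=e^{-Q_i\cdot x},\\
&w_1=\sgn(t_1-\omega)\sqrt{2(\theta(\omega)-Q_1)\cdot\bn(\omega)},\qquad w_2=\sgn(\omega-t_2)\sqrt{2(\theta(\omega)-Q_2)\cdot\bn(\omega)}.
\end{align*}
Let $\cN$ be the standard normal distribution function. Asymptotic relations between vectors are meant entry by entry.

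\begin{theorem}\label{th:main}
Under Assumptions \ref{as:irr}--\ref{as:H}, the following formulas hold as $x_\wedge\to\infty$, uniformly in $\omega$.

\smallskip\noindent
\textup{Type 1.} There are constants $c_1,c_2$ and continuous row vector functions $\bb_k$ on $[0,\pi/2]$ such that, for every $N\ge1$,
\begin{equation}\label{eq:main}
\nu_x=\bigl(1+O(x_\wedge^{-N})\bigr)\Biggl[\sum_{i=1}^2c_i\,\cN\bigl(w_i\sqrt{|x|}\bigr)E_i\,u(t_i)+\frac{E}{\sqrt{2\pi|x|}}\sum_{k=0}^{N-1}\frac{\bb_k(\omega)}{|x|^k}\Biggr].
\end{equation}
We have $c_1>0$ if $t_1>0$, $c_1=0$ if $t_1=0<t_2$, and $c_1=(-1)^{m_1}c_2$ if $t_1=t_2=0$; the symmetric statements hold for $c_2$. For $t_1<\omega<t_2$,
\[
\bb_0(\omega)=\bff(\omega)+\sum_{i=1}^2\frac{c_iu(t_i)}{w_i},\qquad\text{where }\ \bff(\omega)=\frac{\gamma(\omega)\sqrt{R(\omega)}}{|\nabla\chi(\theta(\omega))|}\,u(\omega)>0 .
\]
\textup{Type 2.} For some $\delta,c_1,c_2>0$,
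\[
\nu_x=\bigl(1+O(e^{-\delta x_\wedge})\bigr)\bigl[c_1E_1u(t_1)+c_2E_2u(t_2)\bigr].
\]
\textup{Type 3.} For some $\delta,c_2>0$,
\[
\nu_x=\bigl(1+O(e^{-\delta x_\wedge})\bigr)\bigl[c_1x_1E_1u(t_1)+c_2E_2u(t_2)\bigr],
\]
where $c_1>0$ if $\theta_1^*=\bar\eta_1(\theta_2^*)$ and $c_1=0$ otherwise. \textup{Type 4} is symmetric to \textup{Type 3}.
\end{theorem}

In Types 1 and 2 the constants are
\begin{equation}\label{eq:c}
c_1=\frac{R(t_1)}{|\nabla\chi(Q_1)|}\lim_{t\downarrow t_1}(t-t_1)\gamma_1(t),\qquad c_2=\frac{R(t_2)}{|\nabla\chi(Q_2)|}\lim_{t\uparrow t_2}(t_2-t)\gamma_2(t).
\end{equation}

\begin{theorem}\label{th:strip}
Under the same assumptions, for every $n\ge0$ the vector $k^{-\kappa_1}e^{\tau_1k}\nu_{(k,n)}$ converges to a positive limit as $k\to\infty$. The symmetric statement holds for $\nu_{(n,k)}$.
\end{theorem}

For 2d-QBD processes, the exponents in Theorem \ref{th:strip} are those found in \cite{Ozawa18}. Every divergent sequence of levels has a subsequence to which one of the two theorems applies. Together they also give the order of $\nu_x$ on the whole quadrant.

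\begin{corollary}\label{co:order}
Assume Type 1 with $t_1<t_2$, and let $\omega^\circ$ be the point of $[t_1,t_2]$ nearest to $\omega$. For all $x\in\Z_+^2\setminus\{0\}$,
\[
\nu_x\asymp\frac{\phi_1\phi_2}{\sqrt{|x|}}\,e^{-\theta(\omega^\circ)\cdot x},\qquad
\phi_1=\begin{cases}\bigl((\omega-t_1)^++|x|^{-1/2}\bigr)^{-1}&\text{if }t_1>0,\\ 1&\text{if }t_1=0,\ m_1=1,\\ (1+x_2)/|x|&\text{if }t_1=0,\ m_1=0,\end{cases}
\]
where $\phi_2$ is defined symmetrically.
\end{corollary}

\begin{remark}\label{re:ray}
Let $x=kc+y$, where $c\in\N^2$ has angle $\omega_c$. Then $\omega=\omega_c+O(1/k)$ and $\theta(\omega)\cdot x=\theta(\omega_c)\cdot x+O(1/k)$. Theorem \ref{th:main} gives the power term $k^{-1/2}$ if $t_1<\omega_c<t_2$ and no power term otherwise. This is Theorem 2.2 and Corollary 2.1 of \cite{Ozawa23}. The change of form at a critical direction takes place in a window of width $|x|^{-1/2}$: if $0<t_1<t_2$ and $(t_1-\omega)\sqrt{|x|}\to\xi$, then $\nu_x/E_1\to c_1\cN(\xi\sqrt{R(t_1)})u(t_1)$.
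\end{remark}

In case (2) of Proposition \ref{pr:H} we have $t_1=0$, $t_2=\pi/2$ and $m_1=m_2=0$. This gives a uniform affirmative answer to the question in Section 5 of \cite{Ozawa23}; for rays in the skip-free case compare \cite{Ozawa25}.

\begin{corollary}\label{co:occ}
In case (2) of Proposition \ref{pr:H}, let $\tilde Q=\sum_k(P^+)^k$. For fixed $y\in\N^2$ we have $\tilde Q_{y,x}\asymp x_1x_2|x|^{-5/2}E$ on $\N^2$. For $c\in\N^2$, the matrix $k^{1/2}e^{k\,\theta(\omega_c)\cdot c}\,\tilde Q_{y,kc}$ converges to a positive limit.
\end{corollary}

\section{Preliminaries}\label{sec:pre}

The complex variables $s$ and $z$ are taken modulo $2\pi i$, so that a vertical line is a circle, oriented upwards. The letters $C,\delta,\eps$ denote positive constants that may change from line to line. In this section we use only Assumptions \ref{as:irr} and \ref{as:moment} and $\Gamma\ne\emptyset$, and we do not use the lower bound on horizontal jumps.

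\subsection{The free process}

The free process \emph{twisted at} $\theta$ has the kernel $e^{\theta\cdot y}A_y(j,j')v_{j'}(\theta)/(\chi(\theta)v_j(\theta))$. Its drift and asymptotic covariance are the gradient and the Hessian of $\log\chi$ at $\theta$; see \cite[Chapter XI]{Asmussen03}.

\begin{lemma}\label{le:free}
\begin{itemize}
\item[(1)] $\Gamma$ is bounded and the Hessian of $\log\chi$ is positive definite. Hence $\partial\Gamma$ is analytic and has positive curvature.
\item[(2)] If $\re\theta\in\bar\Gamma$, then $I-A(\theta)$ is invertible unless $\theta$ is a real point of $\partial\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
For each unit lattice vector $y$ there is a path from $(0,j)$ to $(y,j)$. If it has length $l$ and probability $p$, then $\chi(\theta)^l\ge pe^{\theta\cdot y}$. So $\Gamma$ is bounded. The covariance vanishes in a direction $\xi$ only if $\xi\cdot y=c+f(j')-f(j)$ for all transitions $(y,j,j')$, with some $c$ and $f$. A closed path gives $c=0$, and the paths above then give $\xi=0$.

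Statement (2) is clear if $\re\theta\in\Gamma$. Let $\re\theta\in\partial\Gamma$ and let $1$ be an eigenvalue of $A(\theta)$. By Wielandt's theorem \cite[Theorem 8.4.5]{HJ}, $A(\theta)=DA(\re\theta)D^{-1}$ for a unitary diagonal matrix $D$. Hence $e^{i\im\theta\cdot y}=D_j/D_{j'}$ for all transitions, and the same paths give $\im\theta\in2\pi\Z^2$.
\end{proof}

The same arguments apply to $U$. In particular, if $\rho_1(\re s)\le1$ and $s$ is not real, then $I-U(s)$ is invertible.

Let $T\in[0,\pi)$ and $\tau=\theta_1(T)$. We write $f\in\cM(T)$ if
\begin{itemize}
\item $f$ is analytic for $\tau-\eps<\re s<\tau$ and extends analytically across every point of the circle $\re s=\tau$ other than $\tau$;
\item the function $t\mapsto f(\theta_1(t))$, defined for real $t>T$ near $T$, extends meromorphically to a complex neighbourhood of $T$.
\end{itemize}
For $T>0$ the last condition says that $f$ is meromorphic at $\tau$. For $T=0$ it says that $f$ is meromorphic in $\sqrt{\tau-s}$, since $\tau-\theta_1(t)\sim R(0)t^2/2$. When $s$ and $t$ occur together, $s=\theta_1(t)$. A dot denotes the derivative in $t$ at $t=0$.

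Let $B(\theta)$ be a periodic matrix function that is analytic near $\{\re\theta\in\bar\Gamma\}$. For $n\in\Z$ put
\begin{equation}\label{eq:K}
K_n(s)=\frac1{2\pi i}\int_{\re z=\eta}B(s,z)(I-A(s,z))^{-1}e^{-nz}\,dz,\qquad(\re s,\eta)\in\Gamma .
\end{equation}

\begin{lemma}\label{le:K}
Let $T\in[0,\pi)$ and $(\tau,\eta_0)=\theta(T)$. Then $K_n\in\cM(T)$. Near each point $s\ne\tau$ of the circle $\re s=\tau$, we have $K_n=O(e^{-(\eta_0+\delta)n})$. Near $t=T$,
\begin{equation}\label{eq:Kres}
K_n(s)=\frac{B(\theta(t))v(t)u(t)}{\partial_2\chi(\theta(t))}\,e^{-n\theta_2(t)}+K_n^\dagger(s),
\end{equation}
where $K_n^\dagger$ is analytic in $s$ and $O(e^{-(\eta_0+\delta)n})$ on a fixed disc about $\tau$.
\end{lemma}

\begin{proof}
Let $\re s_1=\tau$, and consider the zeros of $\det(I-A(s_1,\cdot))$ in the band $\ue_2(\tau)\le\re z\le\eta_0$. By Lemma \ref{le:free} there are none if $s_1\ne\tau$, and only $\ue_2(\tau)$ and $\eta_0$ if $s_1=\tau$. Zeros are isolated, so this remains true if the band is widened by $\delta$. For $s$ near $s_1$, move the contour to $\re z=\eta_0+\delta$. The new integral is analytic in $s$ and satisfies the stated bound. If $s_1\neq\tau$, no pole is crossed.

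If $s_1=\tau$, then $(I-A)^{-1}-vu/(1-\chi)$ is analytic near the real zeros. By Rouch\'e's theorem, for real $s<\tau$ near $\tau$ the only pole crossed is the simple zero $\bar\eta_2(s)$ of $1-\chi(s,\cdot)$. Its residue gives \eqref{eq:Kres}.
\end{proof}

\subsection{Analytic extension of the G-matrix function}

For $t\in[0,\pi)$, define $\bar t\in(-\pi,0]$ by $\theta(\bar t)=(s,\ue_2(s))$. The map $t\mapsto\bar t$ is analytic with negative derivative, and $\bar t=-t+O(t^2)$ at $0$.

\begin{lemma}\label{le:G}
Let $T\in[0,\pi)$, $\tau=\theta_1(T)$ and $\eta=\ue_2(\tau)$. Then $G$ and $U$ belong to $\cM(T)$ and have no pole at $T$. Near each point $s\ne\tau$ of the circle $\re s=\tau$, we have $G^n=O(e^{(\eta-\delta)n})$. Near $t=T$,
\begin{equation}\label{eq:Gn}
G(s)^n=e^{n\theta_2(\bar t)}v(\bar t)\ell(t)+O(e^{(\eta-\delta)n}).
\end{equation}
Here $\ell$ is an analytic row vector with $\ell(t)v(\bar t)=1$ and $\ell(T)\ge0$, and the remainder is analytic in $t$.
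\end{lemma}

\begin{proof}
Let $s\in[\theta_1^{min},\theta_1^{max}]$ and $\underline\theta=(s,\ue_2(s))$. The process twisted at $\underline\theta$ has nonpositive vertical drift, so it reaches every lower line almost surely. This means that
\begin{equation}\label{eq:Gv}
G(s)v(\underline\theta)=e^{\ue_2(s)}v(\underline\theta),\qquad\text{and hence}\qquad U(s)v(\underline\theta)=A^1(\underline\theta)v(\underline\theta).
\end{equation}
Thus $G$ and $U$ converge absolutely and are bounded for $\theta_1^{min}\le\re s\le\theta_1^{max}$, and $G(s)^n=O(e^{n\ue_2(\re s)})$. Conditioning on the first step gives $G=\sum_{n\ge-1}A_nG^{n+1}$.

Take $B=I$ in \eqref{eq:K}. Then $K_n$ is the transform of the occupation measure of the free process on the line $x_2=n$, so $K_{-1}=GK_0$. For real $s$, the matrix $K_0(s)$ is the convergent geometric series of the transform of the first return to the line $x_2=0$, and is therefore invertible. By Lemma \ref{le:K}, $G=K_{-1}K_0^{-1}$ is meromorphic at every point of the circle, in the variable $t$ at $\tau$. Since $G$ is bounded to the left of the circle, it has no poles there.

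Let $\re s=\tau$ and $G(s)\xi=e^z\xi$ with $\xi\neq0$. Then $\re z\le\eta$ and $A(s,z)\xi=\xi$. By Lemma \ref{le:free}, $\re z=\eta$ forces $s=\tau$ and $z=\eta$, with $\xi$ proportional to $v(\bar T)$. The powers of $e^{-\eta}G(\tau)$ are bounded, so this eigenvalue is algebraically simple. Analytic perturbation and \eqref{eq:Gv} now give the estimates for $G^n$. By Assumption \ref{as:moment}, the series for $U$ then converges locally uniformly.
\end{proof}

Define the column vectors
\[
\bk_n(t)=e^{n\theta_2(t)}v(t)-G(s)^nv(t),\qquad\bd(t)=\sum_{n\ge0}A^1_n(s)\bk_n(t)=\bigl(A^1(\theta(t))-U(s)\bigr)v(t).
\]

\begin{lemma}\label{le:d}
\begin{itemize}
\item[(1)] For $0<t<\pi$, the vector $\bd(t)$ is nonnegative and nonzero.
\item[(2)] We have $\bk_n(0)=\bd(0)=0$ and $\dot\bk_n\ge0$, and $\dot\bd$ is nonnegative and nonzero. Moreover,
\begin{equation}\label{eq:rank}
(G^n)^{\textstyle\cdot}=-\tfrac12\,\dot\bk_n\,\ell(0),\qquad\dot U=-\tfrac12\,\dot\bd\,\ell(0).
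\end{equation}
In particular $\dot\rho_1<0$.
\end{itemize}
\end{lemma}

\begin{proof}
The sequence $\bk_n(t)$ solves
\begin{equation}\label{eq:harm}
\bk_0=0,\qquad\bk_n=\sum_{m\ge-1}A_m(s)\bk_{n+m}\quad(n\ge1).
\end{equation}
If a nonnegative solution of \eqref{eq:harm} is positive for large $n$, then $\sum_nA^1_n(s)\bk_n\neq0$. Indeed, $P^{\{1\}}$ has a path that goes from the axis to a high line without returning to the axis, and \eqref{eq:harm} propagates positivity backwards along it.

For $0<t<\pi$, the vector $\bk_n(t)$ is $e^{n\theta_2(t)}v(t)$ multiplied entrywise by the probability that the process twisted at $\theta(t)$ never descends by $n$. It is thus nonnegative, and it is positive for large $n$ by \eqref{eq:Gn}. This proves (1).

By \eqref{eq:Gv}, $\bk_n(0)=0$. Hence $\dot\bk_n$ is nonnegative and solves \eqref{eq:harm} with $s=\theta_1^{max}$. With $\eta=\theta_2(0)$, \eqref{eq:Gn} gives
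\[
\dot\bk_n=2R(0)\,ne^{n\eta}v(0)+O(e^{n\eta}),\qquad(G^n)^{\textstyle\cdot}=-R(0)\,ne^{n\eta}v(0)\ell(0)+O(e^{n\eta}).
\]
So $\dot\bd=\sum_nA^1_n\dot\bk_n$ is nonnegative and nonzero.

Since $\dot s=0$, each column of $(G^n)^{\textstyle\cdot}+\frac12\dot\bk_n\ell(0)$ solves \eqref{eq:harm}, and it is $O(e^{n\eta})$. It therefore defines a bounded harmonic function of the process twisted at $\theta(0)$ that vanishes on the line $x_2=0$. That line is reached almost surely, so the function is zero. This proves \eqref{eq:rank}. Finally, the Perron--Frobenius vectors of $U$ are positive, so $\dot\rho_1<0$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:strip}}\label{sec:proof}

\subsection{Methodology and outline of the proof}

We shall see that $\sum_x\nu_xe^{\theta\cdot x}$ converges on $\cO$. The equation $\nu=\nu P+\sigma$ then gives
\[
\sum_{x\in\N^2}\nu_xe^{\theta\cdot x}\,(I-A(\theta))=g_0(\theta)+g_1(\theta)+g_2(\theta),\qquad\re\theta\in\cO.
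\]
By Fourier inversion, for $x\in\N^2$,
\begin{equation}\label{eq:J}
\nu_x=\cJ_0+\cJ_1+\cJ_2,\qquad\cJ_j=\frac1{(2\pi i)^2}\iint g_j(\theta)(I-A(\theta))^{-1}e^{-\theta\cdot x}\,d\theta,
\end{equation}
where we integrate over a torus on which $\re\theta$ is a fixed point of $\cO$. Section \ref{sec:pos} proves the convergence and a positivity principle. Section \ref{sec:sing} finds the singularities of $\varphi_i$ and $\gamma_i$, and Section \ref{sec:saddle} evaluates the integrals.

Define $T_1\in[0,\pi)$ by $\theta_1(T_1)=\tau_1$. We call the first axis \emph{driven} if $\ue_2(\tau_1)=\tau_2$. In that case the singularity of $\varphi_2$ produces one of $\varphi_1$.

\begin{lemma}\label{le:geom}
Type 1 holds if and only if $t_1\le t_2$. In Types 1 and 2, $\tau_i=\theta_i^*$. In Type 3, $t_2<0$ and $(\tau_1,\tau_2)=Q_2$. We always have $\ue_2(\tau_1)\le\tau_2$, and the first axis is driven exactly in Type 3 and when $t_1=t_2=0$. In those cases $\bar T_1=t_2$, the second axis is not driven, and $m_2=1$.
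\end{lemma}

\begin{proof}
If $Q_1\ne Q_2$, strict convexity gives $\bn(t_2)\cdot(Q_1-Q_2)<0$ and $\bn(t_1)\cdot(Q_2-Q_1)<0$. Recall that $\sin t_1\ge0$ and $\cos t_2\ge0$. In Type 1 it follows that $t_1,t_2\in[0,\pi/2]$. On this interval $\theta_1(t)$ decreases and $\theta_2(t)$ increases, which gives the first claim. In Type 3 it follows that $t_2<0$.

Fix $\theta^0\in\cO$. A point of $\bar\Gamma$ that is $\le(\theta_1^*,\theta_2^*)$ is joined to $\theta^0$ by a segment in $\cO$, and so lies in $\bar\cO$. In Type 1 this applies to $Q_1$ and $Q_2$. In that type $\ue_2(\theta_1^*)\le\bar\eta_2(\theta_1^*)\le\theta_2^*$, with equality throughout only if $t_1=t_2=0$. In Type 2, the segment from $\theta^0$ to $Q_2$ crosses the line $\theta_1=\theta_1^*$ in $\Gamma$ below height $\theta_2^*$. Hence $\tau_1=\theta_1^*$ and $\ue_2(\tau_1)<\tau_2$, and symmetrically.

In Type 3, $Q_2\in\bar\cO$, and the tangent line at $Q_2$ shows that $\theta_1<\bar\eta_1(\theta_2^*)$ on $\cO$. Hence $(\tau_1,\tau_2)=Q_2$. Whenever $(\tau_1,\tau_2)=Q_2$ and $t_2\le0$, we have $\tau_2=\ue_2(\tau_1)$, $\ue_1(\tau_2)<\tau_1$ and $\theta_2^*<\theta_2^{max}$. The last inequality implies $\rho_2(\theta_2^*)=1$. Type 4 is symmetric.
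\end{proof}

\subsection{Convergence and positivity}\label{sec:pos}

We regard a function on the state space as a column vector valued function of the level, and write $\langle\mu,h\rangle=\sum_y\mu_yh(y)$. For a proper subset $D$ of $\Z_+^2$, let $P_D$ be the restriction of $P$ to $D\times S_0$. The last exit decomposition reads
\begin{equation}\label{eq:last}
\nu|_D=b_D\sum_{k\ge0}P_D^k,\qquad b_D=(\nu|_{D^c}P+\sigma)|_D .
\end{equation}
Hence $\langle\nu|_D,f\rangle\le\langle b_D,V\rangle$ whenever $V\ge0$ everywhere and $V-PV\ge f\ge0$ on $D$.

Put $D_1=\{y_1\ge1\}$. For $\theta\in\Gamma$ with $\theta_1\in\cI_1$, define
\[
W_1(y)=Ce^{\theta_1y_1}G(\theta_1)^{y_2}(I-U(\theta_1))^{-1}\bone,\qquad V_\theta(y)=e^{\theta\cdot y}v(\theta)+W_1(y).
\]
On $D_1$ we have $W_1-PW_1=Ce^{\theta_1y_1}1_{\{y_2=0\}}\bone$. Also $W_1=O(e^{\theta_1y_1+\ue_2(\theta_1)y_2})$ and $\ue_2(\theta_1)<\theta_2$. For large $C$ we therefore have
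\begin{equation}\label{eq:V}
V_\theta\asymp e^{\theta\cdot y},\qquad V_\theta-PV_\theta\ge\eps e^{\theta\cdot y}\bone\quad\text{on }D_1 .
\end{equation}

\begin{lemma}\label{le:conv}
The series $\sum_x\nu_xe^{\theta\cdot x}$ converges for $\theta\in\cO$.
\end{lemma}

\begin{proof}
First let $\theta\in\Gamma\cap(\cI_1\times\cI_2)$, and put $V=e^{\theta\cdot y}v(\theta)+W_1+W_2$. In the interior $W_1$ and $W_2$ are harmonic. On the first axis, $W_2$ and $PW_2$ are $O(e^{\ue_1(\theta_2)y_1})=o(e^{\theta_1y_1})$, and similarly on the second axis. So $V-PV\ge\eps e^{\theta\cdot y}\bone$ outside a finite set, and \eqref{eq:last} gives the convergence.

Fix such a point $\theta^0$, and let $\theta\in\cO$. There is nothing more to prove if $\theta\le\theta^0$ or $\theta\ge\theta^0$. Otherwise, by symmetry, $\theta_1>\theta_1^0$ and $\theta_2<\theta_2^0$. Then $\theta_1\in\cI_1$ and $\varphi_2(\theta_2)<\infty$, and we apply \eqref{eq:last} and \eqref{eq:V} with $D=D_1$.
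\end{proof}

Put $\mu_D=\nu|_{D^c}(P-I)+\sigma$. This signed measure has the transform $g_0+g_1+g_2$ if $D=\N^2$, and $g_0+g_2$ if $D=D_1$. We write $\mu=\mu_{D_1}$.

\begin{lemma}\label{le:pos}
Let $h,V\ge0$ satisfy $Ph=h$ and $PV\le V$ on $D$, $h\le V$ on $D^c$, and $h>V$ at some state. If $h$ is $\mu_D$-integrable, then $\langle\mu_D,h\rangle>0$.
\end{lemma}

\begin{proof}
On $D$ we have $\mu_D=b_D$. On $D^c$ we have $\mu_D=-\nu|_DP$, which by \eqref{eq:last} is minus the exit measure of the chain $Y$ started from $b_D$. Let $\zeta$ be the exit time from $D$. Then
\[
\langle\mu_D,h\rangle=\langle b_D,\hat h\rangle,\qquad\hat h(y)=h(y)-\mathbb E_y[h(Y_\zeta);\zeta<\infty].
\]
We have $P_D\hat h=\hat h$. Optional stopping gives $\hat h\ge0$ and $\hat h\ge h-V$, so $\hat h$ is positive at some state. Since $\nu>0$, \eqref{eq:last} shows that $b_DP_D^k$ charges that state for some $k$. Hence $\langle b_D,\hat h\rangle=\langle b_DP_D^k,\hat h\rangle>0$.
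\end{proof}

\begin{corollary}\label{co:pos}
\begin{itemize}
\item[(1)] In Type 1, $\gamma(t)>0$ for $t_1<t<t_2$.
\item[(2)] Suppose that the first axis is not driven. Let $h(y)=e^{\tau_1y_1}f(y_2)\ge0$ be harmonic for $P^{\{1\}}$, with $f(0)\ne0$ and $f(n)=O((1+n)e^{n\ue_2(\tau_1)})$. Then $\langle\mu,h\rangle>0$.
\end{itemize}
\end{corollary}

\begin{proof}
For (1), take $D=\N^2$ and $h=e^{\theta(t)\cdot y}v(t)$. The points $\theta'=\theta(t)-(\eps,0)$ and $\theta''=\theta(t)-(0,\eps)$ lie in $\Gamma$, and we take $V=Ce^{\theta'\cdot y}v(\theta')+Ce^{\theta''\cdot y}v(\theta'')$.

For (2), $h$ is $\mu$-integrable because $\ue_2(\tau_1)<\tau_2$. Choose $\theta\in\Gamma$ close to $\theta(t)$, with $t$ slightly larger than $T_1$. Then $\theta_1\in\cI_1$, $\theta_1<\tau_1$ and $\theta_2>\ue_2(\tau_1)$. Take $D=D_1$ and $V=CV_\theta$. This dominates $h$ on the second axis and is $o(e^{\tau_1y_1})$ along the first.
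\end{proof}

\subsection{The boundary generating functions and the proof of Theorem \ref{th:strip}}\label{sec:sing}

\begin{proposition}\label{pr:sing}
We have $\varphi_1\in\cM(T_1)$, and the following statements hold.
\begin{itemize}
\item[(1)] If $m_1\ge1$, then $(t-T_1)^{m_1}\varphi_1(s)$ has a positive limit as $t\to T_1$. If $m_1=0$, then $t_1=T_1=0<t_2$, $\varphi_1$ is analytic at $t=0$, and $\dot\varphi_1<0$.
\item[(2)] If $T_1>0$ and $\rho_1(\tau_1)=1$, then $(t-T_1)^{m_1}\gamma_1(t)$ has a positive limit as $t\to T_1$.
\item[(3)] If $t_1=0<t_2$, then $\gamma_1$ and $\gamma$ are analytic at $0$. We have $\gamma(0)>0$ if $m_1=1$, and $\gamma(0)=0<\dot\gamma$ if $m_1=0$.
\item[(4)] If $t_1=t_2=0$, then $\gamma_2\sim-c/t$ and $\gamma_1\sim(-1)^{m_1}c/t$ for some $c>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\re s$ be slightly less than $\tau_1$, and pair $\nu=\nu P+\sigma$ with the matrix function $e^{sy_1}G(s)^{y_2}$. The sums converge absolutely by Lemma \ref{le:conv}. The interior terms cancel, and we obtain
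\begin{equation}\label{eq:bdry}
\varphi_1(s)(I-U(s))=\beta(s),\qquad\beta(s)=\langle\mu,e^{sy_1}G(s)^{y_2}\rangle .
\end{equation}
By the definitions of $\bd$ and $\bk_n$, it follows that
\begin{equation}\label{eq:gam}
\gamma_1=\varphi_1\bd-\beta v,\qquad\gamma=\varphi_1\bd+\langle\mu,e^{sy_1}\bk_{y_2}(t)\rangle,
\end{equation}
the second identity being valid when $\theta_2(t)<\tau_2$.

The series $\sum_y\mu_ye^{\theta\cdot y}$ converges absolutely if $\theta_2<\tau_2$ and $\theta$ is close to, or below, the point $(\tau_1,\ue_2(\tau_1))$. Since $\ue_2(\tau_1)\le\tau_2$, Lemma \ref{le:G} shows that $\beta$ is analytic at the nonreal points of the circle $\re s=\tau_1$, and that near $T_1$
\begin{equation}\label{eq:beta}
\beta(s)=(\gamma_0+\gamma_2)(\bar t)\,\ell(t)+(\text{an analytic function of }t).
\end{equation}
Since $\rho_1(\tau_1)\le1$, the matrix $I-U$ is invertible at those nonreal points.

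If $\rho_1(\tau_1)<1$, then $(I-U)^{-1}$ is analytic at $T_1$ and positive there. If $\rho_1(\tau_1)=1$, let $\bp$ and $\bq$ be the left and right Perron--Frobenius vectors of $U(\tau_1)$, with $\bp\bq=1$. Then
\begin{equation}\label{eq:pole}
(I-U(s))^{-1}\sim\frac{\bq\bp}{\lambda(t-T_1)},\qquad\lambda>0 .
\end{equation}
For $T_1>0$ this holds because $\rho_1$ is convex and less than $1$ to the left of $\tau_1$. For $T_1=0$ it holds by \eqref{eq:rank}, with $\lambda=\frac12(\bp\dot\bd)(\ell(0)\bq)$.

\smallskip
\emph{The first axis is not driven.} Here $\tau_1=\theta_1^*$, and $\beta$ is analytic at $T_1=t_1$. So $\varphi_1\in\cM(T_1)$.

Let $m_1=1$. Corollary \ref{co:pos}(2) with $h=e^{\tau_1y_1}G(\tau_1)^{y_2}\bq$ gives $\beta(\tau_1)\bq>0$, and (1) follows from \eqref{eq:pole}. Statements (2) and (3) follow from \eqref{eq:gam} and Lemma \ref{le:d}.

Let $m_1=0$. Then $\rho_1(\theta_1^*)<1$, so $t_1=0$, and $t_2>0$ by Lemma \ref{le:geom}. All terms of \eqref{eq:gam} are analytic at $0$, and $\gamma(0)=0$. With $G$ and $U$ evaluated at $\tau_1$, put
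\[
h(y)=e^{\tau_1y_1}\bigl(\dot\bk_{y_2}+G^{y_2}(I-U)^{-1}\dot\bd\bigr).
\]
By Lemma \ref{le:d} and \eqref{eq:harm}, $h$ satisfies the hypotheses of Corollary \ref{co:pos}(2). Differentiating \eqref{eq:gam} and \eqref{eq:bdry} and using \eqref{eq:rank}, we get
\[
\dot\gamma=\langle\mu,h\rangle>0,\qquad\dot\varphi_1=-\tfrac12\langle\mu,h\rangle\,\ell(0)(I-U)^{-1}<0 .
\]

\emph{The first axis is driven.} By Lemma \ref{le:geom}, the case just treated applies to the second axis. Thus $\gamma_2$ is meromorphic at $t_2=\bar T_1$, and $\gamma_2(t)\sim c/(t_2-t)$ with $c>0$. By \eqref{eq:beta},
\[
\beta\sim\frac{c'\,\ell(T_1)}{t-T_1},\qquad c'>0,
\]
with $c'=c$ if $T_1=0$. Multiplying by $(I-U)^{-1}$ gives $\varphi_1\in\cM(T_1)$ and (1), and \eqref{eq:gam} gives (2).

Finally let $T_1=0$. Then $\beta v\sim c/t$. If $m_1=1$, then $\varphi_1\bd=O(1)$. If $m_1=2$, then $\varphi_1\bd\sim c(\ell(0)\bq)(\bp\dot\bd)/(\lambda t)=2c/t$. With \eqref{eq:gam} this proves (4).
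\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strip}]
We use the transfer theorem \cite[Theorem VI.4]{FS09} in the following form. Let $\sum_kf_ke^{sk}$ converge for $\re s<\tau_1$ and belong to $\cM(T_1)$. Expand it in powers of $(1-e^{s-\tau_1})^{1/2}$. If $c(1-e^{s-\tau_1})^{-p}$ is the first nonzero term with $p\notin\{0,-1,-2,\dots\}$, then $f_k\sim c'k^{p-1}e^{-\tau_1k}$ with $c'\ne0$. If there is no such term, then $f_k=O(e^{-(\tau_1+\eps)k})$. Together with Proposition \ref{pr:sing}(1), this proves the case $n=0$.

For $n\ge1$ put $\psi_n(s)=\sum_{k\ge1}\nu_{(k,n)}e^{sk}$ and $H=\sum_{m\ge0}A_mG^m$. Pairing $\nu=\nu P+\sigma$ with $e^{sy_1}G^{y_2-n}1_{\{y_2\ge n\}}$ gives a version of Ramaswami's recursion \cite{Ramaswami88}:
\[
\psi_n(I-H)=\varphi_1\sum_{m\ge n}A^1_mG^{m-n}+\sum_{l=1}^{n-1}\psi_l\sum_{m\ge n-l}A_mG^{m+l-n}+\langle\mu,e^{sy_1}G^{y_2-n}1_{\{y_2\ge n\}}\rangle .
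\]
The last term lies in $\cM(T_1)$ for the same reason as $\beta$. After twisting at $(\tau_1,\ue_2(\tau_1))$, the matrix $H(\tau_1)^m$ gives the probabilities of returning $m$ times to the initial line before going below it. These tend to $0$, so $I-H$ is invertible on the circle $\re s=\tau_1$. By induction, $\psi_n\in\cM(T_1)$.

For any phases $j,j'$, the chain $P^{\{1\}}$ has paths from $((0,0),j')$ to $((0,n),j)$ and back. Translated far to the right, they are paths of $P$. Hence $\nu_{(k,n)}\asymp\nu_{(k,0)}$, and the transfer theorem gives the claim for $n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{co:order}}\label{sec:saddle}

By compactness, it suffices to fix $\omega_0\in[0,\pi/2]$ and to consider $x\in\N^2$ with $\omega$ in a small neighbourhood of $\omega_0$. We do so from now on. We shall use
\begin{equation}\label{eq:mono}
\frac{d}{dt}\,\theta(t)\cdot\bn(\omega)=-R(t)\sin(t-\omega).
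\end{equation}
Take $B=A^1-I$ in \eqref{eq:K}. Then
\[
\cJ_1=\frac1{2\pi i}\int\varphi_1(s)K_{x_2}(s)e^{-sx_1}\,ds
\]
over a circle with $\theta_1^{min}<\re s<\tau_1$. Put $\bm(t)=R(t)u(t)/|\nabla\chi(\theta(t))|$. Since $ds=-R(t)\sin t\,dt$ and $\partial_2\chi=|\nabla\chi|\sin t$, the first term of \eqref{eq:Kres} contributes the form
\begin{equation}\label{eq:form}
-\gamma_1(t)\bm(t)e^{-\theta(t)\cdot x}\,dt .
\end{equation}

\begin{proposition}\label{pr:J}
\begin{itemize}
\item[(1)] If $\omega_0<T_1$, then
\[
\cJ_1=\Res_{t=T_1}\bigl[\gamma_1(t)\bm(t)e^{-\theta(t)\cdot x}\bigr]+O\bigl(x_1^{m_1-1}e^{-\theta(T_1)\cdot x-\delta x_2}\bigr).
\]
\item[(2)] In Type 1, if $\omega_0\ge t_1$, there are analytic functions $\bb_{1,k}$ near $\omega_0$ such that, for every $N$,
\begin{align*}
\cJ_1={}&c_1\cN\bigl(w_1\sqrt{|x|}\bigr)E_1u(t_1)+\frac{E}{\sqrt{2\pi|x|}}\Bigl(\sum_{k<N}\frac{\bb_{1,k}(\omega)}{|x|^k}+O(|x|^{-N})\Bigr)\\
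&+O\bigl(x_1^{\kappa_1}e^{-\delta x_2}E\bigr).
\end{align*}
Here $c_1$ is given by \eqref{eq:c}, and $\bb_{1,0}=\gamma_1\bm/\sqrt R+c_1u(t_1)/w_1$ for $\omega\neq t_1$.
\item[(3)] For every $\omega_0$, $\cJ_0$ has an expansion as in (2) without the first and the last term. Its leading coefficient is $\gamma_0\bm/\sqrt R$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:mono}, there is a point $\theta'\in\Gamma$, close to $\theta(t)$ for some $t$ slightly less than $T_1$, with $\theta_1'>\tau_1$ and $\theta'\cdot\bn(\omega_0)>\theta(T_1)\cdot\bn(\omega_0)$. Move the contour to $\re s=\theta_1'$. There $K_n=O(e^{-\theta_2'n})$, so the new integral is $O(e^{-\theta(T_1)\cdot x-\delta|x|})$. The only singularity crossed is the pole of order $m_1$ at $\tau_1$. We compute its residue from \eqref{eq:Kres} and \eqref{eq:form}; the part coming from $K_n^\dagger$ gives the error term.

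\smallskip
(2) Let $(s_0,\eta_0)=\theta(\omega_0)$. Choose a small $\eps$, then a much smaller $\eps'$, and put $s_\pm=s_0+\eps'\pm i\eps$. Deform the contour into the arc $\{\re s=s_0+\eps',\ \eps\le|\im s|\le\pi\}$ and a short path $L$ from $s_-$ to $s_+$ that passes to the left of $s_0$. This is allowed by Lemma \ref{le:K} and Proposition \ref{pr:sing}. By \eqref{eq:mono},
\begin{equation}\label{eq:compare}
e^{-\theta(\omega_0)\cdot x}\le E\,e^{C(\omega-\omega_0)^2|x|}.
\end{equation}
By Lemma \ref{le:K} and compactness, the arc contributes $O(e^{-\theta(\omega_0)\cdot x-\delta|x|})$. By \eqref{eq:compare} this is $O(Ee^{-\delta|x|})$ with a smaller $\delta$. On $L$ we use the decomposition \eqref{eq:Kres}.

\emph{The term $K^\dagger_{x_2}$.} If $\omega_0>0$, then $x_2\asymp|x|$. Taking $L$ in $\re s\ge s_0-\eps''$ with $\eps''$ small, we again get $O(Ee^{-\delta|x|})$.

If $\omega_0=0$, then $t_1=0$ and $s_0=\tau_1$. Let $L$ consist of an arc of radius $1/x_1$ about $s_0$ and two radial segments to $s_\pm$. On such a contour, a function that is $O(|s-s_0|^p)$ has integral $O(x_1^{-p-1}e^{-s_0x_1})$ against $e^{-sx_1}$. If $m_1\ge1$, we apply this with $p=-m_1/2$. If $m_1=0$, we apply it to $\varphi_1-\varphi_1(s_0)$ with $p=1/2$; the part containing $\varphi_1(s_0)$ is analytic, and its contour can be moved to $\re s=s_0+\eps'$. In each case we obtain $O(x_1^{\kappa_1}e^{-\theta(0)\cdot x-\delta x_2})$. As $\omega^2|x|\le C\omega x_2$, \eqref{eq:compare} turns this into the last error term in (2).

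\emph{The main term.} By \eqref{eq:form}, it equals
\[
\frac1{2\pi i}\int\gamma_1(t)\bm(t)e^{-\theta(t)\cdot x}\,dt
\]
along a path that runs upwards between two conjugate points and passes to the right of $\omega_0$. At the end points, $\re\theta(t)\cdot\bn(\omega_0)>\theta(\omega_0)\cdot\bn(\omega_0)$. Indeed $\re s_\pm>s_0$, and if $\omega_0>0$ then $\re\bar\eta_2(s_\pm)>\eta_0$ because $\bar\eta_2''(s_0)<0$.

Introduce the variable $w$ by
\[
\tfrac12w^2=(\theta(\omega)-\theta(t))\cdot\bn(\omega),\qquad w\sim\sqrt{R(\omega)}\,(t-\omega)\quad(t\to\omega).
\]
By \eqref{eq:mono}, $w$ is analytic in $(t,\omega)$ and is a local coordinate in $t$. We have $e^{-\theta(t)\cdot x}=Ee^{|x|w^2/2}$, and $\re w^2\le-\delta$ at the end points.

Let $\omega_0=t_1$. By Proposition \ref{pr:sing}, $\gamma_1$ has at most a simple pole at $t_1$, and this point corresponds to $w=w_1$. Hence
\[
\gamma_1\bm\,dt=\Bigl(\frac{c_1u(t_1)}{w-w_1}+F(w,\omega)\Bigr)dw,
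\]
with $F$ analytic in both variables. For the pole term we extend the path to $\pm i\infty$, at a cost $O(Ee^{-\delta|x|})$. Writing $(w-w_1)^{-1}=\int_0^\infty e^{-(w-w_1)y}dy$, we find
\[
\frac1{2\pi i}\int_{\re w>w_1}\frac{e^{|x|w^2/2}}{w-w_1}\,dw=\int_0^\infty\frac{e^{w_1y-y^2/(2|x|)}}{\sqrt{2\pi|x|}}\,dy=e^{|x|w_1^2/2}\,\cN\bigl(w_1\sqrt{|x|}\bigr).
\]
Since $Ee^{|x|w_1^2/2}=E_1$, this gives the first term in (2). For $F$ we move the path to the imaginary axis. Laplace's method gives the series, uniformly in $\omega$, with $\bb_{1,k}=(-1)^k\partial_w^{2k}F(0,\omega)/(2^kk!)$.

If $\omega_0>t_1$, there is no pole near $\omega_0$, and Laplace's method applies to the whole integrand. In this case $w_1\le-\delta$, and we add and subtract the first term of (2), using the expansion
\begin{equation}\label{eq:mills}
\cN\bigl(w_1\sqrt{|x|}\bigr)E_1\sim\frac{E}{\sqrt{2\pi|x|}}\sum_{k\ge0}\frac{(-1)^k(2k-1)!!}{|w_1|^{2k+1}|x|^k}.
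\end{equation}

(3) Repeat the proof of (2) with $B=g_0$ and with $\varphi_1$ replaced by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} in Type 1]
The local functions $\bb_{1,k}$ agree on overlaps, because asymptotic expansions along rational directions are unique. They define a function near $[t_1,\pi/2]$, which we extend continuously to $[0,\pi/2]$. If $\omega_0<t_1$, then $E$ and $(1-\cN(w_1\sqrt{|x|}))E_1$ are $O(E_1e^{-\delta|x|})$. By Proposition \ref{pr:J}(1), the formula in (2) then remains valid, with the error $O(e^{-\delta x_2}E_1)$.

Let $\bb_k$ be the sum of the coefficients coming from $\cJ_0,\cJ_1,\cJ_2$, and let $\bh$ be the bracket in \eqref{eq:main}. The claims about $c_i$, $\bb_0$ and $\bff$ follow from Proposition \ref{pr:sing}, Proposition \ref{pr:J} and Corollary \ref{co:pos}(1).

By symmetry we may assume that $\omega_0\le t_2$ and $\omega_0<\pi/2$, and that $\omega_0=t_2$ only if $t_1=t_2$. Then $x_1\asymp|x|$, and
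\begin{equation}\label{eq:err}
\nu_x-\bh=O(|x|^{-N-1/2}E)+O(e^{-\delta x_2}\mathcal E),\qquad
\mathcal E=\begin{cases}E_1&\text{if }\omega_0<t_1,\\ x_1^{\kappa_1}E&\text{if }\omega_0\ge t_1.\end{cases}
\end{equation}
It remains to bound $\bh$ from below. Note that $E\le E_i$. For large $x_\wedge$ there are six cases.
\begin{itemize}
\item[(a)] $\omega_0<t_1$. The first term dominates, and $\bh\asymp E_1$.
\item[(b)] $t_1<\omega_0<t_2$. By \eqref{eq:mills}, $\bh=(2\pi|x|)^{-1/2}E\,(\bff(\omega)+O(1/|x|))\asymp|x|^{-1/2}E$.
\item[(c)] $0<\omega_0=t_1<t_2$. The first term is of order $E_1$ for $\omega\le t_1$, and of order $E/(1+(\omega-t_1)\sqrt{|x|})$ for $\omega>t_1$. The other terms are $O(|x|^{-1/2}E)$, so the first dominates when $\omega$ is near $t_1$.
\item[(d)] $0<\omega_0=t_1=t_2$. Here $w_2=-w_1$ and $c_1,c_2>0$, so $\bh\asymp E_1$.
\item[(e)] $0=\omega_0=t_1<t_2$. Here $c_1=0$, and the formula in (b) holds. By Proposition \ref{pr:sing}(3), $\bh\asymp|x|^{-1/2}E$ if $m_1=1$, and $\bh\asymp x_2|x|^{-3/2}E$ if $m_1=0$.
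\item[(f)] $0=\omega_0=t_1=t_2$. Put $\xi=w_2\sqrt{|x|}\asymp x_2|x|^{-1/2}$. Then
\[
\bh=c_2\bigl(\cN(\xi)+(-1)^{m_1}\cN(-\xi)\bigr)E_1u(0)+O(|x|^{-1/2}E).
\]
So $\bh\asymp E_1$ if $m_1=2$, and $\bh\asymp\min(1,x_2|x|^{-1/2})E_1$ if $m_1=1$.
\end{itemize}
In every case $\bh\ge\eps x_\wedge|x|^{-3/2}E$, so the first error in \eqref{eq:err} is $O(x_\wedge^{-N}\bh)$. In cases (a), (e) and (f) we have $\bh\ge\eps\mathcal E$. In the other cases $x_2\asymp|x|$. So the second error is $O(e^{-\delta x_\wedge}\bh)$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} in Types 2--4]
Moving the torus in \eqref{eq:J} shows that $\cJ_0=O(e^{-\theta\cdot x})$ for every $\theta\in\Gamma$. The same bound holds for $\cJ_1$ if $\theta_1<\tau_1$. Let $\theta$ approach $\theta(\omega_0)$. If $\omega_0>t_2$, then $\theta(\omega_0)\cdot\bn(\omega_0)>Q_2\cdot\bn(\omega_0)$, and we obtain
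\begin{equation}\label{eq:crude}
\cJ_0=O(E_2e^{-\delta|x|}),\qquad\cJ_1=O(E_2e^{-\delta|x|})\ \text{ if also }\omega_0\ge T_1 .
\end{equation}
In Types 2 and 3, the second axis is not driven and $m_2=1$. So for $\omega_0>t_2$, Propositions \ref{pr:J}(1) and \ref{pr:sing}(2) give
\begin{equation}\label{eq:J2}
\cJ_2=c_2E_2u(t_2)\bigl(1+O(e^{-\delta x_1})\bigr),\qquad c_2>0 .
\end{equation}

In Type 2 we have $t_2<t_1=T_1$. If $t_2<\omega_0<t_1$, then \eqref{eq:J2}, its analogue for $\cJ_1$ and \eqref{eq:crude} give the result. If $\omega_0\ge t_1$, then $\cJ_0$ and $\cJ_1$ are $O(E_2e^{-\delta|x|})$, and so is $E_1$ by \eqref{eq:mono}. The case $\omega_0\le t_2$ is symmetric.

In Type 3 we have $\omega_0>t_2$ always, and $\theta(T_1)=Q_2+(0,d)$ with $d>0$. Moreover $m_1=2$ exactly when $\theta_1^*=\bar\eta_1(\theta_2^*)$, and then $T_1=t_1$ and $E_1=E_2e^{-dx_2}$. If $\omega_0\ge T_1$, we use \eqref{eq:crude}; here $x_2\asymp|x|$, so the term $c_1x_1E_1u(t_1)$ is negligible as well. If $\omega_0<T_1$ and $m_1=1$, Proposition \ref{pr:J}(1) gives $\cJ_1=O(E_2e^{-dx_2})$.

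If $\omega_0<T_1$ and $m_1=2$, then $\gamma_1$ has a double pole with a positive leading coefficient. Since $-\theta'(t_1)\cdot x=R(t_1)(x_1\sin t_1-x_2\cos t_1)$, Proposition \ref{pr:J}(1) gives
\[
\cJ_1=c_1x_1E_1u(t_1)\bigl(1+O(e^{-\delta x_2})\bigr)+O(x_2E_1),\qquad c_1>0 .
\]
The last term is $O(E_2e^{-dx_2/2})$. This proves Type 3, and Type 4 is symmetric.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{co:order} and \ref{co:occ}]
For large $x_\wedge$, Corollary \ref{co:order} summarises cases (a), (b), (c) and (e) above. For bounded $x_2$ it follows from Theorem \ref{th:strip}, because then $\theta(\omega)\cdot x=\theta(0)\cdot x+O(1/x_1)$; the case of bounded $x_1$ is symmetric. Corollary \ref{co:occ} follows by applying Corollary \ref{co:order} and Remark \ref{re:ray} to each row of $\tilde Q$.
\end{proof}

\section{Concluding remark}\label{sec:conclusion}

Irreducibility of $P^{\{1\}}$ cannot be omitted. Take a 2d-QBD process in which phases $1$ and $2$ on the first axis can be entered only from the origin and by the following moves. From either phase, the chain steps to the right and keeps its phase with probability $p$. Otherwise, it steps to the right into phase $2$ if it was in phase $1$, and it steps upwards if it was in phase $2$. The balance equations then give entries of $\nu_{(k,0)}$ of the orders $p^k$ and $kp^k$, so Theorem \ref{th:strip} fails.

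Three situations are not covered here. The first is zero interior drift, where $\Gamma$ is empty. The second is that of unbounded downward jumps. The third is that of transient chains which violate Assumption \ref{as:H}, such as those escaping along both axes; without phases, these are treated in \cite{IKR20}.

\appendix
\section{Proof of Proposition \ref{pr:H}}\label{sec:app}

We use only Section \ref{sec:pre} and \eqref{eq:V}, neither of which relies on Assumption \ref{as:H}.

\begin{proof}[Proof of (1)]
Here $0\in\partial\Gamma$, and the outward normal at $0$ has the direction of $a$. We normalise $v$ to be $\bone$ at this point. Let $\zeta$ be the time at which the chain $Y$ hits the second axis, and let $Z$ be its height at that time.

\smallskip
\emph{Step 1. If $a_2>0$, then $0\in\cI_1$. If $a_2=0$, then $\cI_1$ contains $-\eps a_1$ for all small $\eps>0$.} In the first case, $U(0)\bone=\bone-\bd(t)$, where $\theta(t)=0$, and Lemma \ref{le:d}(1) applies. In the second, $0$ is an end point of $[\theta_1^{min},\theta_1^{max}]$ and $\rho_1(0)=1$. We apply Lemma \ref{le:d}(2), after reflecting the first coordinate if $a_1<0$.

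\smallskip
\emph{Step 2. If $a_1>0$, then $\cI_1$ contains no interval $(-\eps,0)$.} Otherwise \eqref{eq:V} holds with $\theta=(-\eps',0)$ for a small $\eps'>0$. Then $\mathbb P_y(\zeta<\infty)\le Ce^{-\eps'y_1}$, which contradicts recurrence. Steps 1 and 2 and symmetry exclude $a\ge0$.

\smallskip
\emph{Step 3. If $a_2<0$, then $\rho_1(0)=1$ and $\rho_1'(0)<0$.} The matrix $U(0)$ is stochastic by \eqref{eq:Gv}. Let $\bq(s)$ be the right Perron--Frobenius vector of $U(s)$, analytic in $s$ with $\bq(0)=\bone$. Put $h_s(y)=e^{sy_1}G(s)^{y_2}\bq(s)$ and $F=\partial_sh_s|_{s=0}$. On $D_1$,
\[
Ph_s-h_s=(\rho_1(s)-1)1_{\{y_2=0\}}h_s,\qquad PF-F=\rho_1'(0)1_{\{y_2=0\}}\bone .
\]
By \eqref{eq:Gn}, $F(y)=(y_1-a_1y_2/a_2)\bone+O(1)$.

Suppose that $\rho_1'(0)\ge0$. The conditional mean absolute increments of $F(Y)$ are bounded, and $\mathbb E_y\zeta<\infty$ by positive recurrence. For $y=(k,0)$, optional stopping gives
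\begin{equation}\label{eq:stop}
k\le C+\frac{a_1}{|a_2|}\,\mathbb E_yZ .
\end{equation}
If $a_1\le0$, this is false for large $k$.

If $a_1>0$, Step 2 gives $\rho_1'(0)=0$. By the argument of Lemma \ref{le:free}(1), $\log\rho_1$ is strictly convex, so $\rho_1(-\eps)>1$. For small $\eps$ we have $(-\eps,0)\in\Gamma$. Hence $\ue_2(-\eps)<0$, and $h_{-\eps}$ is bounded on the quadrant, say by $M$. Choose $\eps'>0$ with $\theta=(-\eps,\eps')\in\Gamma$. For large $C$, the function
\[
e^{\theta\cdot y}v(\theta)+C\bigl(M\bone-h_{-\eps}(y)\bigr)
\]
is nonnegative, superharmonic on $D_1$ and bounded on the first axis. So $\mathbb E_ye^{\eps'Z}$ is bounded in $k$, which contradicts \eqref{eq:stop}.

\smallskip
\emph{Conclusion.} By Step 2 and symmetry we may assume that $a_2<0$. By Step 3, $\cI_1$ contains an interval $(0,\eps)$. So does $\cI_2$, by Step 3 if $a_1<0$ and by Step 1 if $a_1\ge0$. Since $a_2<0$, the set $\Gamma$ contains positive points arbitrarily close to $0$. This proves Assumption \ref{as:H}.
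\end{proof}

\begin{proof}[Proof of (2)]
After the translation, $A^1_y=A_y1_{\{y_2\ge0\}}$, and similarly for $A^2$ and $A^0$. Any two states of an induced chain can be translated into the quadrant, so the induced chains are irreducible. By \eqref{eq:Gv},
\[
U(s)v(\underline\theta)=v(\underline\theta)-e^{-\ue_2(s)}A_{-1}(s)v(\underline\theta).
\]
Since $U(s)$ is irreducible and $A_{-1}(s)\neq O$, we get $\rho_1<1$ on $[\theta_1^{min},\theta_1^{max}]$. The same holds for $\rho_2$. Hence $\Gamma\subset\cI_1\times\cI_2$, and $\Gamma\ne\emptyset$ because $a\neq0$.
\end{proof}

\end{document}
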